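\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=25mm]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Pp}{\mathbb P}
\newcommand{\Ee}{\mathbb E}
\newcommand{\E}{\mathcal E}
\newcommand{\I}{\mathbf 1}
\newcommand{\ee}{\mathbf e}
\newcommand{\w}{\omega}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}
\title[A variational formula for quenched asymptotics]{A Variational Formula for the Quenched Asymptotics of Symmetric L\'evy Processes in Poissonian Potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the leading term of the quenched asymptotics in a Poissonian potential with shape function $1\wedge|x|^{-d-\beta}$, for all $\beta\in(0,\infty]$ and for every symmetric L\'evy process that has a bounded density at some time and a moment of some positive order. No scaling or regularity of the L\'evy measure is assumed. The answer is a variational formula involving the cost of leaving every set of a given volume. For stable processes we obtain exact constants in the light tailed, heavy tailed and critical cases, and these depend on the dimension of the spectral measure. For a generic spectral measure in dimension $d\ge2$ the usual quenched limit does not exist, and we identify all its limit points.
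\end{abstract}
\maketitle

\section{Background and main results}

Let $Z=(Z_t,\Pp_x)$ be a symmetric L\'evy process on $\R^d$ with generator $\mathcal L$ and exponent
$$\psi(\xi)=\langle\xi,\Sigma\xi\rangle+\int(1-\cos\langle\xi,z\rangle)\,\nu(dz).$$
Let $\w=\{\w_i\}$ be a Poisson process of intensity $\rho>0$, with law $\Q$, and put $V(x)=\sum_i\varphi(x-\w_i)$. We study the $\Q$-almost sure decay of
$$u^\w(t,x)=\Ee_x\left[\exp\left(-\int_0^tV(Z_r)\,dr\right)\right],$$
which solves the parabolic Anderson problem $\partial_tu=\mathcal Lu-Vu$, $u(0,\cdot)=1$. We write $w_d$ for the volume of the unit ball.

The annealed asymptotics goes back to Donsker and Varadhan \cite{DV}, Pastur \cite{P} and \^Okura \cite{O1,O2,O3}. Three cases are customarily distinguished. Below, $\psi^{(\alpha)}$ is the exponent of a non-degenerate symmetric $\alpha$-stable process, $\alpha\in(0,2]$, and the limits are taken as $\xi\to0$ and $|x|\to\infty$.
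\begin{itemize}
\item[(L)] \emph{Light tailed case}: $\psi(\xi)=\psi^{(\alpha)}(\xi)+o(|\xi|^\alpha)$ and $|x|^{d+\alpha}\varphi(x)\to K=0$.
\item[(C)] \emph{Critical case}: the same, with $K\in(0,\infty)$.
\item[(H)] \emph{Heavy tailed case}: $\psi(\xi)=o(|\xi|^\beta)$ and $|x|^{d+\beta}\varphi(x)\to K\in(0,\infty)$ for some $\beta\in(0,2)$.
\end{itemize}
For Brownian motion, the quenched limit was found by Sznitman \cite{Sz} when $\varphi$ has compact support, and by Fukushima \cite{F2} for heavy tails. Kaleta and Pietruska-Pa{\l}uba \cite{KP} treated jump processes with compactly supported $\varphi$. Wang \cite{W} considered all three cases; the journal version of that paper is \cite{CW}. In \cite{KP,W} the limit is identified when the L\'evy measure has stretched exponential or lighter tails and the potential is not critical. For rotationally symmetric stable processes, \cite[Theorem 1.1]{W} gives upper and lower bounds with different constants. In the critical case, \cite[Proposition 1.3]{W} gives the order of magnitude. These results rest on heat kernel estimates for particular classes of processes.

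We prove one formula that covers all these situations and needs no scaling limit. Our standing assumption is the following.
\begin{itemize}
\item[(A)] There are $t_0>0$ and $a\in(0,1]$ such that $e^{-t_0\psi}\in L^1(\R^d)$ and $\int_{|z|>1}|z|^a\,\nu(dz)<\infty$. The function $\varphi$ is Borel, $0\le\varphi(x)\le C(1+|x|)^{-d-a}$, and $\int\varphi>0$.
\end{itemize}

The formula involves two deterministic functions. Let $\E(f)=\int\psi|\hat f|^2$ be the Dirichlet form of $Z$, and let $\|\cdot\|$ be the $L^2$-norm. A \emph{profile} is a Borel function $m:\R^d\to[0,\rho]$. With $h(v)=v\log(v/\rho)-v+\rho$, put
$$H(m)=\int h(m(y))\,dy,\qquad J(f,m)=\E(f)+\iint f(x)^2\varphi(x-y)m(y)\,dx\,dy .$$
Let $\ee$ be an exponential time of mean one, independent of $Z$. Define
\begin{align*}
\Lambda(s)&=\inf\{J(f,m):\ \|f\|=1,\ H(m)\le s\},\\
I(s)&=-\log\inf\{\Pp_0(Z_\ee\notin U):\ U\text{ Borel},\ |U|\le e^s\}.
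\end{align*}
Thus $\Lambda(s)$ is the lowest energy that the medium can offer at entropy cost $s$, and $I(s)$ is the cost for $Z$ of leaving the most confining set of volume $e^s$. For $\theta>0$ set
$$F_\theta(t)=\inf_{s\ge1}\{s+I(\theta s)+t\Lambda(s)\}.$$

\begin{theorem}\label{T1} Assume {\rm(A)}.
\begin{itemize}
\item[(i)] Suppose that $|x|^{d+\beta}\varphi(x)$ has a limit in $(0,\infty)$ for some $\beta>0$, or that $\varphi(x)=o(|x|^{-d-2})$. Then $\Q$-almost surely, for all $x\in\R^d$,
\begin{equation}\label{main}
-\log u^\w(t,x)\sim\inf_{s\ge1}\{s+I(s)+t\Lambda(s)\},\qquad t\to\infty .
\end{equation}
\item[(ii)] With no further condition on $\varphi$, if $0<\theta<1<\theta'$, then $\Q$-almost surely, for all $x\in\R^d$,
$$(1-o(1))F_\theta(t)\le-\log u^\w(t,x)\le(1+o(1))F_{\theta'}(t).$$
\end{itemize}
\end{theorem}

Part (i) applies to $\varphi(x)=1\wedge|x|^{-d-\beta}$ for every $\beta\in(0,\infty]$. To evaluate \eqref{main} in the three classical cases, we define an exponent $\gamma$ and a constant $\chi$. In cases (L) and (C), $\gamma=\alpha$ and
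\begin{equation}\label{chi}
\chi=\inf\left\{\int\psi^{(\alpha)}|\hat f|^2+K\iint\frac{f(x)^2m(y)}{|x-y|^{d+\alpha}}\,dx\,dy\right\},
\end{equation}
where $f\in C_c^\infty$, $\|f\|=1$, $H(m)\le1$, and $m$ vanishes near the support of $f$. In case (L) this is the infimum of the principal Dirichlet eigenvalue of the stable process over open sets of volume $1/\rho$. In case (H), $\gamma=\beta$ and
$$\chi=\frac d\beta\left(\frac{\beta a_1}{d+\beta}\right)^{(d+\beta)/d},\qquad a_1=\rho w_d\,\Gamma\left(\frac\beta{d+\beta}\right)K^{d/(d+\beta)}.$$
In all three cases put
$$A_0=\frac{d+\gamma}{\gamma}\left(\frac{\gamma\chi}d\right)^{d/(d+\gamma)}.$$
In cases (L) and (H) this is the classical annealed constant. Finally, for $z\in\Z^d$ let $\nu_z=\nu\{y\in z+[0,1)^d:|y|>1\}$. Let $\nu_1^*\ge\nu_2^*\ge\cdots$ be the decreasing rearrangement of these numbers, and let
$$q_c=\inf\Big\{q>0:\sum_z\nu_z^q<\infty\Big\}.$$

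\begin{theorem}\label{T2} Assume {\rm(A)} and one of {\rm(L)}, {\rm(C)}, {\rm(H)}. Then \eqref{main} holds, and $\Lambda(s)\sim\chi s^{-\gamma/d}$ with $0<\chi<\infty$. Moreover, $\Q$-almost surely, for all $x\in\R^d$,
$$\liminf_{t\to\infty}\frac{-\log u^\w(t,x)}{t^{d/(d+\gamma)}}=q_c^{-\gamma/(d+\gamma)}A_0\in(0,\infty].$$
When $q_c>0$, this lower limit is a limit if and only if $I(s)/s$ converges. A sufficient condition is $\nu_n^*=n^{-1/q_c+o(1)}$.
\end{theorem}

\begin{theorem}\label{T3} Let $Z$ be $\alpha$-stable, $\alpha\in(0,2)$, with L\'evy measure $r^{-1-\alpha}\,dr\,\mu(d\sigma)$ in polar coordinates, where $\mu$ is symmetric and not concentrated on a hyperplane. Let $\varphi(x)=1\wedge|x|^{-d-\beta}$ with $\beta\in(0,\infty]$, so that $\gamma=\alpha\wedge\beta$. Put
$$A(D)=(1+\alpha/D)^{\gamma/(d+\gamma)}A_0 .$$
Then $\Q$-almost surely, for all $x\in\R^d$, every limit point of $-t^{-d/(d+\gamma)}\log u^\w(t,x)$ lies in $[A(d),A(1)]$, and the following hold.
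\begin{itemize}
\item[(i)] If $\mu$ has a non-zero absolutely continuous part, the limit exists and equals $A(d)$.
\item[(ii)] If, for some $D\in[1,d]$, $\mu(B(\sigma,r))\asymp r^{D-1}$ for $\sigma\in\operatorname{supp}\mu$ and $r\le1$, the limit exists and equals $A(D)$.
\item[(iii)] Let $d\ge2$. For a residual set of probability measures $\mu$ in the weak topology, the set of limit points is the whole interval $[A(d),A(1)]$.
\end{itemize}
\end{theorem}

Part (i) shows that the lower bounds in \cite[Theorem 1.1]{W} are the true limits, and it includes the critical value $\beta=\alpha$. Parts (ii) and (iii) show that the rotationally symmetric answer does not extend to all stable processes. For instance, a process with independent coordinates has $D=1$ in every dimension.

The formula also handles lighter jump tails. Part (i) below closes the gap in the third row of \cite[Table 1]{KP}. Part (ii) extends \cite[Theorem 1.2]{W} to $\beta=2$.

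\begin{proposition}\label{P4} Assume {\rm(A)}, let $\varphi(x)=1\wedge|x|^{-d-\beta}$ with $\beta\in(0,\infty]$, and put $\gamma=2\wedge\beta$. Define $\chi$ with $\psi^{(2)}(\xi)=\langle\xi,\Sigma\xi\rangle+\frac12\int\langle\xi,z\rangle^2\nu(dz)$. The following hold $\Q$-almost surely for all $x\in\R^d$.
\begin{itemize}
\item[(i)] If $\nu$ has density $\exp(-(c_0+o(1))(\log|z|)^p)$ near infinity, with $c_0>0$ and $p>1$, then
$$-\log u^\w(t,x)\sim\Big(1+\frac{dp}\gamma\Big)\Big(\frac{c_0}{d^p}\Big)^{\gamma/(dp+\gamma)}\Big(\frac{\gamma\chi t}{dp}\Big)^{dp/(dp+\gamma)}.$$
\item[(ii)] Suppose that $\nu$ has density $\exp(-|z|^{p+o(1)})$ near infinity with $p\in(0,1)$, or that $p=1$ and $\int_{|z|>1}e^{c|z|}\nu(dz)<\infty$ for some $c>0$. Then
$$-\log u^\w(t,x)\sim\chi t\Big(\frac{p}{d\log t}\Big)^{\gamma/d}.$$
\end{itemize}
\end{proposition}

Two questions are left open. We do not treat processes with no moment of positive order. For an irregular long range $\varphi$, we do not know whether $\theta=\theta'=1$ is always allowed in Theorem \ref{T1}(ii).

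The proofs have three ingredients.
\begin{itemize}
\item[(i)] As in \cite{F1,KP,W}, the upper bound uses the lower tail of the principal eigenvalue. Those papers take it from known Lifshitz asymptotics. We prove the required estimate directly, by a discretization in the spirit of \cite{DV}. Changes of the Poisson intensity were used for lower bounds in \cite{F2,W}.
\item[(ii)] The strategy of travelling to a favorable region and staying there is that of \cite{Sz}. We measure the trip by volume instead of distance. A region of probability $e^{-s}$ is unlikely to occur in a given set of volume much smaller than $e^s$. The process therefore pays $I(s)$ to leave that set, and a further $s$ to land in such a region. Conditioning on the large jumps lets us add these costs to $t\Lambda(s)$ without loss.
\item[(iii)] To pass from Theorem \ref{T1}(ii) to \eqref{main}, we show that $\Lambda$ has no sudden drops. Since there is no scaling, we compare a near minimizer with its translates by taking maxima and minima, a device familiar from Aubry--Mather theory.
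\end{itemize}

Section \ref{S2} collects preliminary estimates. Theorem \ref{T1} is proved in Section \ref{S3}, and the other results in Section \ref{S4}. The two deterministic facts about $\Lambda$ stated in Proposition \ref{PL} are proved in the appendix.

\section{Preliminaries and assumptions}\label{S2}

Assumption (A) is in force from now on. The constants $c,C$ may change from line to line and may depend on parameters that have been fixed. We write $f_z=f(\cdot-z)$, and $k_b$ for the uniform probability density on $B(0,b)$.

\subsection{L\'evy processes}
For $t\ge t_0$, $Z_t$ has a continuous density $p(t,\cdot)\le p(t_0,0)$. Hence $\psi(\xi)\to\infty$ as $|\xi|\to\infty$. Together with $\psi(n\xi)\le n^2\psi(\xi)$ and (A), this gives
\begin{equation}\label{psi}
c(|\xi|^2\wedge1)\le\psi(\xi)\le C(|\xi|^a+|\xi|^2).
\end{equation}
By Plancherel's theorem,
\begin{equation}\label{shift}
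\|f-f_z\|^2\le C(1+|z|)^2\E(f).
\end{equation}
In cases (L) and (C), the exponent $2$ may be replaced by $\alpha$ in the lower bound of \eqref{psi} and on the right of \eqref{shift}.

We have $\E(f)=\sup_{t>0}(2t)^{-1}\Ee_0\|f-f_{Z_t}\|^2$. So $\E$ does not increase when $f$ is replaced by $(|f|-v)_+$, $f*k$ or $(f^2*k)^{1/2}$, where $v\ge0$ and $k$ is a probability density. The parallelogram law then gives
\begin{equation}\label{sub}
\E(f\wedge g)+\E(f\vee g)\le\E(f)+\E(g).
\end{equation}

Since $p(t_0,\cdot)$ is positive near $0$, there is $t_1\ge t_0$ with $p(t_1,\cdot)\ge c$ on $B(0,3)$. Chaining through unit balls yields
\begin{equation}\label{chain}
p(nt_1,x)\ge e^{-Cn},\qquad |x|\le n,\quad n=1,2,\dots
\end{equation}
If $|B(0,n)|\ge|U|+1$, it follows that $\Pp_0(Z_t\notin U)\ge e^{-Cn}$ for all $t\ge nt_1$. Thus
\begin{equation}\label{Iup}
0\le I(s)\le Ce^{s/d},\qquad s\ge0.
\end{equation}

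For $R\ge1$ we write $Z=Z_0+X+Y$, where $X$ is the sum of the jumps larger than $R$. The processes $X$ and $Y$ are independent, and $X$ jumps at rate $\bar\nu=\nu\{|z|>R\}\le CR^{-a}$. Each coordinate of $Y$ satisfies $\Ee\exp(\pm Y^i_t/R)\le e^{Ct}$, with $C$ independent of $R$. By Doob's inequality,
\begin{equation}\label{doob}
\Pp\Big(\sup_{r\le t}|Y_r|\ge b\Big)\le2d\exp\big(Ct-b/(R\sqrt d)\big).
\end{equation}

\subsection{Random potential and Feynman--Kac semigroup}
We use two standard facts on Poisson processes. The Harris inequality \cite[Theorem 20.4]{LP} says that two decreasing events are positively correlated, so that a decreasing and an increasing event are negatively correlated. By the multivariate Mecke formula \cite[Theorem 4.4]{LP}, the probability that $\w$ can be brought into an event $G$ by deleting $j$ of its points in $U$ is at most $(\rho|U|)^j\Q(G)/j!$.

Almost surely, $V$ is locally bounded. For a ball $D$ put
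$$\lambda_V(D)=\inf\Big\{\E(f)+\int Vf^2:\ f\in C_c^\infty(D),\ \|f\|=1\Big\}.$$
By mollification, all normalized $f$ with compact support in $D$ may be used here. The Feynman--Kac semigroup killed outside $D$ has $L^2$-norm $e^{-t\lambda_V(D)}$ and is compact for $t\ge t_0$. It has a normalized principal eigenfunction $\phi$ with $0\le\phi\le Ce^{t_0\lambda_V(D)}$.

We need a version of the usual localization formula; cf.\ \cite{GK}. Fix a real $\eta\in C_c^\infty(B(0,1))$ with $\|\eta\|=1$, and for $R\ge1$ let $\eta^y(x)=R^{-d/2}\eta((x-y)/R)$. The function $\int|\widehat{\eta^yf}|^2dy$ is the convolution of $|\hat f|^2$ with the even probability density $|\widehat{\eta^0}|^2$. Since $\psi(\xi+\xi')+\psi(\xi-\xi')\le2\psi(\xi)+2\psi(\xi')$,
\begin{equation}\label{ims}
\int\E(\eta^yf)\,dy\le\E(f)+\E(\eta^0)\|f\|^2\le\E(f)+CR^{-a}\|f\|^2 .
\end{equation}
Also $\int\eta^y(x)^2dy=1$. So, for any non-negative potential, some $\eta^yf\ne0$ has a Rayleigh quotient exceeding that of $f$ by at most $CR^{-a}$.

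\begin{lemma}\label{Lnear} Let $\varpi$ be a measure that gives mass at most $N_0$ to every unit ball. For $r\ge1$,
$$\iint_{|x-y|\le r}f(x)^2\,dx\,\varpi(dy)\le Cr^d\Big(\int f^2\,(\varphi*\varpi)+N_0r^2\E(f)\Big).$$
In cases {\rm(L)} and {\rm(C)}, $r^2$ may be replaced by $r^\alpha$.
\end{lemma}
\begin{proof} Choose a probability density $\varphi_0\le C\varphi$ supported in a ball $B(0,r_0)$. Then $\I_{\{|x-y|\le r\}}\le\int_{|z|\le r+r_0}\varphi_0(x+z-y)\,dz$. So the left side is at most
$$\int_{|z|\le r+r_0}\int f_z(x)^2(\varphi_0*\varpi)(x)\,dx\,dz .$$
Now use $f_z^2\le2f^2+2(f-f_z)^2$, the bound $\varphi_0*\varpi\le CN_0$, and \eqref{shift}.
\end{proof}

\subsection{The variational problem}
The function $h$ is convex and decreasing on $[0,\rho]$, with $h(0)=\rho$, $h(\rho)=0$ and $h(v)\ge(\rho-v)^2/(2\rho)$. Hence, for every probability density $k$,
\begin{equation}\label{vol}
|\{m*k<\rho/2\}|\le4\rho^{-2}\|\rho-m\|^2\le8H(m)/\rho .
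\end{equation}

\begin{lemma}\label{Lrough} We have $cs^{-2/d}\le\Lambda(s)\le Cs^{-a/d}$ for $s\ge1$. Each $F_\theta$ is positive, increasing and concave, and $ct^{1/3}\le F_\theta(t)\le Ct(\log t)^{-a/d}$ for large $t$.
\end{lemma}
\begin{proof} For the upper bound on $\Lambda$, take $f=\eta^0$ and $m=\rho\I_{B(0,2R)^c}$, where $\rho|B(0,2R)|=s$.

Conversely, let $\|f\|=1$ and $H(m)\le s$. By \eqref{vol}, $\varphi*m\ge c$ outside a set $S$ with $|S|\le Cs$, so $\|f\I_{S^c}\|^2\le CJ(f,m)$. Splitting $\hat f$ at $|\xi|=b\le1$ and using \eqref{psi}, we get
$$\|f\I_S\|\le C(sb^d)^{1/2}+Cb^{-1}\E(f)^{1/2}.$$
The choice $b=cs^{-1/d}$ gives the lower bound.

The lower bound on $F_\theta$ follows from $\Lambda(s)\ge cs^{-2}$. For the upper bound take $s=(d/2\theta)\log t$ and use \eqref{Iup}. Finally, $F_\theta$ is an infimum of increasing affine functions.
\end{proof}

\begin{proposition}\label{PL}
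{\rm(i)} If $\varphi$ is as in Theorem {\rm\ref{T1}(i)}, then
\begin{equation}\label{reg}
\lim_{\theta\downarrow1}\limsup_{s\to\infty}\frac{\Lambda(s)}{\Lambda(\theta s)}=1 .
\end{equation}
{\rm(ii)} In cases {\rm(L)}, {\rm(C)} and {\rm(H)}, $\Lambda(s)\sim\chi s^{-\gamma/d}$ with $0<\chi<\infty$. In particular, \eqref{reg} holds.
\end{proposition}

\section{General bounds for the quenched asymptotics}\label{S3}

\subsection{Estimates for the principal Dirichlet eigenvalue}

\begin{proposition}\label{Peig} Let $\eps\in(0,1)$ and $N\ge1$. For large $s$,
$$\Q\big(\lambda_V(B(0,s^N))\le(1-\eps)\Lambda(s)\big)\le e^{-(1-\eps)s}.$$
\end{proposition}
\begin{proof} Call this event $G$, and put $\lambda=\Lambda(s)$ and $B=B(0,s^N)$. Fix a small $\delta\in(0,\eps)$, and set
$$\ell=s^{a/(2d(d+2))},\qquad b=\ell^{a/4}.$$

\emph{Step 1: one test function.} For every $g$ with $\E(g)<\infty$,
\begin{equation}\label{one}
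\Q\Big(\E(g)+\int Vg^2<\lambda\|g\|^2\Big)\le e^{-s}.
\end{equation}
To see this, let $\Phi(y)=\int g(x)^2\varphi(x-y)\,dx$, $v=\lambda\|g\|^2-\E(g)$ and $m_\tau=\rho e^{-\tau\Phi}$ for $\tau\ge0$. The event is $\{\sum_i\Phi(\w_i)<v\}$. Whenever $H(m_\tau)\le s$, the definition of $\Lambda$ gives $v\le\int m_\tau\Phi$. If this happens for all $\tau$, then $v\le0$ and the event is empty. Otherwise $H(m_\tau)=s$ for some $\tau$, by continuity. The exponential Chebyshev inequality then bounds the probability by
$$\exp\Big(\tau v-\rho\int(1-e^{-\tau\Phi})\Big)\le e^{-H(m_\tau)}=e^{-s}.$$

\emph{Step 2: a small family of test functions.} Tile $\R^d$ by cubes of side $b$. Consider all functions
$$g=(f*k_b-\delta/\sqrt s)_+,\qquad f\ge0,\quad f=0\text{ off }B,\quad\|f\|=1,\quad\E(f)\le\lambda .$$
By Jensen's inequality,
\begin{equation}\label{mass}
g(x)>0\quad\Longrightarrow\quad\int_{B(x,b)}f^2\ge w_d\delta^2b^d/s .
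\end{equation}
So the union $S(g)$ of the tiles meeting $\{g>0\}$ consists of at most $Csb^{-d}$ tiles. The \emph{type} of $g$ consists of $S(g)$ and the averages of $g$ over these tiles, rounded down to multiples of $s^{-2}$. There are at most $\exp(Csb^{-d}\log s)=e^{o(s)}$ types.

Replacing $g$ by its averages over the tiles causes a squared $L^2$-error of at most $b^{-d}\int_{|z|\le b\sqrt d}\|g-g_z\|^2dz\le Cb^2\lambda$. Since $\lambda\ge cs^{-2}$, two functions of the same type satisfy
\begin{equation}\label{close}
\|g-g'\|\le Cb\sqrt\lambda+Cs^{-3/2}\le Cb\sqrt\lambda=o(1).
\end{equation}
By \eqref{shift}, $\|f*k_b-f\|$ obeys the same bound. In each type we choose a representative whose energy $\E$ is within $\delta\lambda$ of the infimum over that type.

\emph{Step 3: reduction to the representatives.} Let $\Omega_1$ be the event that every ball $B(y,1)$ contains at most $C_1\log(s+|y|)$ points. Fix $C_1$ so that $\Q(\Omega_1)\ge1/2$ for all large $s$. Both $G$ and $\Omega_1$ are decreasing, so $\Q(G)\le2\Q(G\cap\Omega_1)$. Let $\Omega_2$ be the event that at most $3s/(\rho b^d)$ of the tiles meeting $B$ are empty. Then
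$$\Q(\Omega_2^c)\le\big(Cs^{Nd}e^{-\rho b^d}\big)^{3s/(\rho b^d)}\le e^{-2s}.$$

Let $\w\in G\cap\Omega_1\cap\Omega_2$. Choose $f$ as in Step 2 with $\E(f)+\int Vf^2\le(1-\eps+\delta)\lambda$. Let $g$ be the corresponding function, $g_*$ the representative of its type, and $S=S(g)$. Lemma \ref{Lnear}, applied to the points in $B(0,2s^N)$, gives
\begin{equation}\label{few}
\sum_i\int_{B(\w_i,2\ell)}f^2\le C\ell^{d+2}\lambda\log s\le Cs^{-a/(2d)}\log s .
\end{equation}
In particular, the non-empty tiles carry $f^2$-mass $o(1)$. By $\Omega_2$, $\|f\wedge(\delta/\sqrt s)\|^2\le3\delta^2/\rho+o(1)$, and therefore
$$\|g_*\|\ge1-\delta\sqrt{3/\rho}-o(1).$$

By \eqref{mass} and \eqref{few}, at most $s^{1-a/(3d)}$ points lie within distance $\ell$ of $S$. Delete them, and let $V'$ be the potential of the remaining points. By $\Omega_1$, $V'\le C\ell^{-a}\log s$ on $S$. Since $g_*\le\I_S(f+|f*k_b-f|+|g_*-g|)$, \eqref{close} gives
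$$\|\sqrt{V'}g_*\|\le\|\sqrt Vf\|+C(\ell^{-a}\log s)^{1/2}b\sqrt\lambda=\|\sqrt Vf\|+o(\sqrt\lambda).$$
Also $\E(g_*)\le\E(g)+\delta\lambda\le\E(f)+\delta\lambda$. If $\delta$ is small and $s$ is large, we obtain
$$\E(g_*)+\int V'g_*^2\le(1-\eps+2\delta+o(1))\lambda<\lambda\|g_*\|^2 .$$
Thus deleting at most $s^{1-a/(3d)}$ points in $B(0,2s^N)$ brings $\w$ into one of $e^{o(s)}$ events of the form \eqref{one}. The Mecke formula gives $\Q(G\cap\Omega_1\cap\Omega_2)\le e^{-s+o(s)}$, which completes the proof.
\end{proof}

\begin{proposition}\label{Peig2} Let $\eps\in(0,1)$, $N\ge3/a$ and $r=s^N$. Let $V_0$ be the potential of the points in $B(0,2r)$. For large $s$,
$$\Q\big(\lambda_{V_0}(B(0,r))\le(1+\eps)\Lambda(s)\big)\ge e^{-(1+\eps)s}.$$
\end{proposition}
\begin{proof} We have $r^{-a}=o(\Lambda(s))$. By \eqref{ims} and a translation, there are a normalized $f$ with compact support in $B(0,r)$ and a profile $m$ such that $H(m)\le s$ and $J(f,m)\le(1+\eps/2)\Lambda(s)$.

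Consider only the points in $B(0,2r)$, and let $\Q'$ be the Poisson law of intensity $m$ there. Under $\Q'$ the mean of $\E(f)+\int V_0f^2$ is at most $J(f,m)$. By Markov's inequality, the event in question has $\Q'$-probability at least $\eps/4$. Under $\Q'$, the variable $\log(d\Q'/d\Q)$ has mean at most $H(m)\le s$ and variance at most $\int m\log^2(m/\rho)\le2H(m)$. The last inequality is $y^2/2\le e^y-1-y$ with $y=\log(\rho/m)$. By Chebyshev's inequality, the event has $\Q$-probability at least $(\eps/8)\exp(-s-4\sqrt{s/\eps})$.
\end{proof}

\subsection{Escape probabilities}\label{Sesc}
Fix $\theta>0$ and $\eps\in(0,1/8)$. Until the end of the proof of Proposition \ref{Plow}, $t$ is large and
$$F=F_\theta(t),\quad k=\lceil F/(\log t)^3\rceil,\quad M=t/k,\quad R=M^{(3+2/\eps)/a},\quad L=tR^2,\quad j_0=\lfloor\eps F/\log M\rfloor .$$
Call $s\ge1$ \emph{relevant} if $t\Lambda(s)\le2F$. By Lemma \ref{Lrough}, a relevant $s$ satisfies $s^2\ge ct/F\ge c(\log t)^{a/d}$. Hence
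\begin{equation}\label{rel}
(\log t)^3\le M\le s^C\qquad\text{for all relevant }s .
\end{equation}
The quantities $k$, $tR^{-a}$ and $\log L$ are all $o(F)$.

Split $Z$ into $X$ and $Y$ at the level $R$, and let $n_t$ be the number of jumps of $X$ up to time $t$. We have $e\bar\nu t/(j_0+1)\le CR^{-a}M\log M\le M^{-2/\eps}$. The Poisson tail bound and \eqref{doob} give
\begin{equation}\label{negl}
\Pp(n_t>j_0)\le e^{-2F},\qquad\Pp\Big(\sup_{r\le t}|Y_r|\ge L\Big)\le e^{-t}\le e^{-2F}.
\end{equation}

The next lemma shows that escaping during the whole of $[0,t]$ is hardly easier than escaping in a time $o(F)$.

\begin{lemma}\label{Lesc} Let $T\in[kt_1+k,kt_1+2k]$ and $|U|<\infty$. There is a Borel set $U'$ such that $|U'+B(0,4L)|\le M^C|U|$ and
$$\Pp(X_r\notin U'\text{ for some }r\in[0,t],\ n_t\le j_0)\le e^{2\eps F}\,\Pp_0(Z_T\notin U).$$
The constant $C$ and the required size of $t$ do not depend on $U$ or $T$.
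\end{lemma}
\begin{proof} Let $U^\circ=\{x:|B(x,k)\setminus U|\le1\}$ and $U'=U^\circ+B(0,L)$. A maximal $2k$-separated subset of $U^\circ$ has at most $C|U|k^{-d}$ points. The balls of radius $7L$ around these points cover $U'+B(0,4L)$. Since $L/k=MR^2$, the volume bound follows.

Put $T'=T-kt_1\in[k,2k]$. By \eqref{chain} and \eqref{negl},
$$\Pp_0(Z_T\notin U)\ge e^{-Ck}\,\Pp_0(Z_{T'}\notin U^\circ)\ge\tfrac12e^{-Ck}\,\Pp(X_{T'}\notin U').$$
Let $S_j$ be the sum of the first $j$ jumps of $X$. The probability in the statement is at most
$$\sum_{j=0}^{j_0}\frac{(\bar\nu t)^j}{j!}\Pp(S_j\notin U')\le M^{j_0}\sum_{j\ge0}\frac{(\bar\nu T')^j}{j!}\Pp(S_j\notin U')=M^{j_0}e^{\bar\nu T'}\Pp(X_{T'}\notin U').$$
It remains to note that $M^{j_0}\le e^{\eps F}$ and $k=o(F)$.
\end{proof}

\subsection{Quenched bounds for $u^\w(t,x)$}
\subsubsection{\bf Upper bound}

\begin{proposition}\label{Pup} Let $\theta\le1-4\eps$. For large $t$, with $\Q$-probability at least $1-(\log t)^{-2}$,
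$$\sup_{|x|\le t}u^\w(t,x)\le e^{-(1-7\eps)F}.$$
\end{proposition}
\begin{proof} For $z\in\Z^d$ let $\zeta_z=\lambda_V(B(z,2R))$. By Proposition \ref{Peig}, these numbers are almost surely positive. Put
$$\mathcal R=\{z\in\Z^d:|z-X_r|<3L\text{ for some }r\in[0,t]\},\qquad\zeta=\min_{z\in\mathcal R}\zeta_z .$$
By \eqref{ims}, $\lambda_V(B(X_r,2L))\ge\zeta-CR^{-a}$ for all $r\le t$. The exponent of $Y$ is at least $\psi-2\bar\nu$, so the same bound, with a larger $C$, holds for the eigenvalues associated with $Y$.

Condition on $X$, and let $|x|\le t$. On the event $\sup_{r\le t}|Y_r|<L$, the process $x+Y$ stays in $B(0,2L)$. It moves in the potential $V(X_r+\cdot)$, which is piecewise constant in time. Discard the potential and the killing before time $t_0$. The density of $Y_{t_0}$ is at most $e^{\bar\nu t_0}p(t_0,0)$, so its $L^2$-norm is bounded. After time $t_0$, multiply the $L^2$-norms of the killed semigroups over the intervals between jumps of $X$. The conditional contribution of this event is at most $CL^{d/2}\exp(-(t-t_0)(\zeta-CR^{-a}))$. With \eqref{negl},
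\begin{equation}\label{up1}
\sup_{|x|\le t}u^\w(t,x)\le2e^{-2F}+e^{o(F)}\,\Ee\big[e^{-(1-\eps)t\zeta};\,n_t\le j_0\big].
\end{equation}

Let $s_0$ be the largest integer with $t\Lambda(s_0)\ge F$. All integers $s>s_0$ are relevant. For such $s$ put $\Gamma_s=\{z\in\Z^d:\zeta_z\le(1-\eps)\Lambda(s-1)\}$. Either $\zeta>(1-\eps)\Lambda(s_0)$, or $(1-\eps)\Lambda(s)<\zeta\le(1-\eps)\Lambda(s-1)$ for some $s>s_0$. So the expectation in \eqref{up1} is at most
\begin{equation}\label{up2}
e^{-(1-2\eps)F}+\sum_{s>s_0}e^{-(1-2\eps)t\Lambda(s)}\,\Pp(\mathcal R\cap\Gamma_s\ne\emptyset,\ n_t\le j_0).
\end{equation}
By \eqref{rel} and Proposition \ref{Peig}, $\Q(z\in\Gamma_s)\le Ce^{-(1-\eps)s}$.

Choose $U_s$ with $|U_s|\le e^{\theta s}$ and $\Pp_0(Z_\ee\notin U_s)\le2e^{-I(\theta s)}$. For some $T\in[kt_1+k,kt_1+2k]$ we then have $\Pp_0(Z_T\notin U_s)\le e^{Ck-I(\theta s)}$. Let $U_s'$ be given by Lemma \ref{Lesc}. By \eqref{rel}, the deterministic set $U_s'+B(0,3L)$ contains at most $e^{(1-3\eps)s}$ lattice points. It is therefore disjoint from $\Gamma_s$, except with $\Q$-probability at most $Ce^{-2\eps s}$. When the two sets are disjoint, the probability in \eqref{up2} is at most
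$$\Xi_s=\Ee\big[\#(\mathcal R\cap\Gamma_s);\ X_r\notin U_s'\text{ for some }r\in[0,t],\ n_t\le j_0\big].$$
On $\{n_t\le j_0\}$ we have $\#\mathcal R\le C(j_0+1)L^d=e^{o(F)}$. By Fubini's theorem and Lemma \ref{Lesc},
$$\Ee_\Q\Xi_s\le\exp\big(-(1-\eps)s-I(\theta s)+3\eps F\big).$$
By Markov's inequality, $\Xi_s$ is at most $e^{\eps s}$ times this bound, except with $\Q$-probability at most $e^{-\eps s}$.

By \eqref{rel}, the exceptional probabilities sum to at most $Ce^{-\eps s_0}\le(\log t)^{-2}$. Outside the exceptional events, the $s$-th term of \eqref{up2} is at most
$$e^{-\eps s}\exp\big(-(1-3\eps)(s+I(\theta s)+t\Lambda(s))+3\eps F\big)\le e^{-\eps s}e^{-(1-6\eps)F}.$$
Summing over $s$ and using \eqref{up1} finishes the proof.
\end{proof}

\subsubsection{\bf Lower bound}

\begin{proposition}\label{Plow} Let $\theta\ge1+4\eps$. For large $t$, with $\Q$-probability at least $1-(\log t)^{-2}$,
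$$\int_{B(0,1)}u^\w(t,y)\,dy\ge e^{-(1+6\eps)F}.$$
\end{proposition}
\begin{proof} Choose $s$ with $s+I(\theta s)+t\Lambda(s)\le F+1$. It is relevant. By \eqref{rel} there is $N\ge3/a$, independent of $t$, such that $r=s^N$ satisfies $r^{-a}\le\Lambda(s)(\log t)^{-3}$.

\emph{Step 1: favorable points.} Let $D=B(0,r)$, let $\tau_D$ be its exit time, and let $V_0$ be as in Proposition \ref{Peig2}. Put
$$v(y)=\Ee_y\Big[\exp\Big(-\int_0^tV_0(Z_\sigma)\,d\sigma\Big);\,\tau_D>t\Big].$$
On the event of that proposition, the principal eigenfunction satisfies $\phi\le C$. Hence $v\ge ce^{-(1+\eps)t\Lambda(s)}\phi$ a.e., and the set $\{\phi^2\ge1/(2|D|)\}$ has measure at least $c$. By Fubini's theorem there is a deterministic $y_0\in D$ such that the event $G=\{v(y_0)\ge cr^{-d/2}e^{-(1+\eps)t\Lambda(s)}\}$ satisfies
$$p_0:=\Q(G)\ge cr^{-d}e^{-(1+\eps)s}\ge e^{-(1+2\eps)s}.$$

Let $G_y$ be the event that the translated configuration $\w-(y-y_0)$ lies in $G$. It is decreasing and depends only on the points in $B(y-y_0,2r)$. On $B(y-y_0,r)$, the potential of the other points is at most
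$$C\sum_{|\w_i-y+y_0|\ge2r}|\w_i-y+y_0|^{-d-a}.$$
Let $K_y$ be the increasing event that this quantity exceeds $\eps\Lambda(s)$. By Markov's inequality and the choice of $r$, $\Q(K_y)\le C(\log t)^{-3}$. Moreover,
\begin{equation}\label{good}
u^\w(t,y)\ge cr^{-d/2}e^{-(1+2\eps)t\Lambda(s)}\qquad\text{on }G_y\setminus K_y .
\end{equation}

\emph{Step 2: spreading the process.} Put $T=kt_1+k$, $n=e^{(1+3\eps)s}$ and $W=\inf_{|U|\le n}\Pp_0(Z_T\notin U)$. If $|U|\le n$, the set $U'+B(0,L)$ from Lemma \ref{Lesc} has volume at most $e^{\theta s}$. By that lemma, \eqref{negl} and $\Pp(\ee>t)=e^{-t}$,
$$e^{-I(\theta s)}\le\Pp_0(Z_\ee\notin U'+B(0,L))\le3e^{-2F}+e^{2\eps F}\Pp_0(Z_T\notin U).$$
Since $I(\theta s)\le F+1$, we get $W\ge\frac12e^{-I(\theta s)-2\eps F}$.

The function $p(T,\cdot)\wedge(W/n)$ has integral at least $W$. This is clear if the set $\{p(T,\cdot)>W/n\}$ has measure at least $n$. Otherwise it follows by using this set in the definition of $W$. Normalizing, we obtain a probability density $\pi$ with $\pi\le1/n$ and $W\pi\le p(T,\cdot)$.

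Start $Z$ uniformly in $B(0,1)$, and reweight its law on $[0,T]$ by
$$\frac{\pi(Z_T-Z_0)}{p(T,Z_T-Z_0)}\le\frac1W .$$
This defines a probability measure $\Pp'$, not depending on $\w$, under which $Z_T$ has density at most $1/n$.

\emph{Step 3: arriving at a favorable point.} Let $\xi(\w)=\Pp'(\w\in G_{Z_T})$. Its $\Q$-mean is $p_0$. The events $G_y$ and $G_{y'}$ are independent for $|y-y'|\ge4r$, so its variance is at most $Cp_0r^d/n$. Hence
$$\Q(\xi<p_0/2)\le Cr^de^{-\eps s}\le(\log t)^{-3}.$$
For a fixed path, consider the event that $K_{Z_T}$ occurs or $\int_0^TV(Z_\sigma)\,d\sigma>\eps F$. It is increasing in $\w$, and its $\Q$-probability is at most $C(\log t)^{-3}+CT/F\le C(\log t)^{-3}$. Let $\xi'(\w)$ be the $\Pp'$-probability that both this event and $G_{Z_T}$ occur. The Harris inequality gives $\Ee_\Q\xi'\le Cp_0(\log t)^{-3}$.

Thus $\xi-\xi'\ge p_0/4$ with $\Q$-probability at least $1-C(\log t)^{-3}$. In that case the Markov property and \eqref{good} give
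$$\int_{B(0,1)}u^\w(t+T,y)\,dy\ge cWp_0e^{-\eps F}r^{-d/2}e^{-(1+2\eps)t\Lambda(s)}\ge e^{-(1+6\eps)F}.$$
The claim follows because $u^\w$ decreases in time.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}] (ii) Apply Propositions \ref{Pup} and \ref{Plow} along $t=(1+\eps)^j$. The exceptional probabilities are summable. Since $u^\w$ decreases in time and $F_\theta((1+\eps)t)\le(1+\eps)F_\theta(t)$, the bounds extend to all large $t$, at the cost of a factor $1+\eps$ in the exponent. Let $\eps\downarrow0$ along a sequence. It remains to turn the integral lower bound into a pointwise one.

Fix $x$ and an integer $n\ge|x|+2$, and put $T=nt_1\ge2t_0$. For $U\subset B(0,1)$, \eqref{chain} gives $\Pp_x(Z_T\in U)\ge e^{-Cn}|U|$. A path from $x$ to $U$ that leaves $B(0,b)$ oscillates by at least $b-n$ on one half of $[0,T]$. The increment over the other half is independent of this event and has density at most $p(t_0,0)$. Such paths therefore have probability at most
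$$2p(t_0,0)\,|U|\,\Pp_0\Big(\sup_{r\le T}|Z_r|\ge(b-n)/2\Big),$$
which is at most $\frac12e^{-Cn}|U|$ for large $b$. Whenever $V$ is locally bounded, we conclude that
$$u^\w(t,x)\ge u^\w(t+T,x)\ge c(x,\w)\int_{B(0,1)}u^\w(t,y)\,dy$$
for all $t$, with $c(x,\w)>0$. This proves (ii).

(i) Since $F_\theta(t)=o(t)$, near minimizers $s$ for $F_\theta(t)$ tend to infinity. Using $\theta s/\theta'$ as a competitor for $F_{\theta'}(t)$, we get
$$\limsup_{t\to\infty}\frac{F_{\theta'}(t)}{F_\theta(t)}\le\limsup_{s\to\infty}\frac{\Lambda(\theta s/\theta')}{\Lambda(s)}.$$
Also $F_\theta\le F_1\le F_{\theta'}$. So (ii) implies \eqref{main} whenever \eqref{reg} holds. Now apply Proposition \ref{PL}(i).
\end{proof}

\section{Examples}\label{S4}

\subsection{Light tailed, critical and heavy tailed potentials}

\begin{lemma}\label{LI} We have
\begin{equation}\label{onejump}
I(s)\le C-\log\sum_{n>\lceil e^s\rceil}\nu_n^*,
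\end{equation}
and $\liminf_{s\to\infty}I(s)/s=1/q_c-1$.
\end{lemma}
\begin{proof} Let $r\in[1,2]$ and $z\in\Z^d$. With probability at least $c\nu_z$, the process makes exactly one jump larger than $1$ in $[0,r]$, and $|Z_r-z|\le C$. By \eqref{chain} with a fixed large $n$, $p(nt_1+r,\cdot)\ge c\nu_z$ on $z+[0,1)^d$. So the law of $Z_\ee$ dominates the measure with density $c\sum_z\nu_z\I_{z+[0,1)^d}$. This proves \eqref{onejump}.

If $I(s)\ge\kappa s$ for large $s$, then \eqref{onejump} gives $n\nu_{2n}^*\le Cn^{-\kappa}$, and so $q_c\le1/(1+\kappa)$. Hence $\liminf I(s)/s\le1/q_c-1$.

Conversely, let $q_c<q<1$. For a finite measure $\varpi$ put $[\varpi]=\sum_z\varpi(z+[0,1)^d)^q$. This quantity is subadditive, and $[\varpi*\varpi']\le2^d[\varpi][\varpi']$. Fix $R$ so large that the restriction $\nu'$ of $\nu$ to $\{|y|>R\}$ satisfies $[\nu']\le2^{-d-1}$. The law of $X_\ee$ is at most $\varpi=\sum_{j\ge0}(\nu')^{*j}$, and $[\varpi]\le2$. So $X_\ee$ lies outside the $n$ heaviest cubes of $\varpi$ with probability at most $Cn^{1-1/q}$. By \eqref{doob}, $\Pp(|Y_\ee|\ge s^2)\le Ce^{-cs^2}$. Take $n=\lfloor ce^ss^{-2d}\rfloor$, and let $U$ be the $s^2$-neighborhood of these cubes. Then $|U|\le e^s$, and we obtain $I(s)\ge(1/q-1-o(1))s$.
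\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}] Proposition \ref{PL}(ii) and the proof of Theorem \ref{T1}(i) give \eqref{main}. Substituting $s=\sigma t^{d/(d+\gamma)}$, we find
\begin{equation}\label{scaled}
\frac{-\log u^\w(t,x)}{t^{d/(d+\gamma)}}\sim\inf_\sigma\Big\{\Big(1+\frac{I(s)}s\Big)\sigma+\chi\sigma^{-\gamma/d}\Big\}.
\end{equation}
If $I(s)/s$ is replaced by a constant $\kappa$, the infimum equals $(1+\kappa)^{\gamma/(d+\gamma)}A_0$ and is attained at a unique point $\sigma_\kappa$.

Let $\kappa=\liminf I(s)/s=1/q_c-1$. Near minimizers $s$ tend to infinity, so the lower limit of \eqref{scaled} is at least $(1+\kappa)^{\gamma/(d+\gamma)}A_0$. If $\kappa<\infty$, equality follows by choosing $t$ so that $\sigma_\kappa t^{d/(d+\gamma)}$ runs through a sequence along which $I(s)/s\to\kappa$.

If $I(s)/s\to\kappa$, then \eqref{scaled} converges. Conversely, suppose that $\kappa<\infty$ and \eqref{scaled} converges. By the uniqueness of $\sigma_\kappa$, near minimizers satisfy $s(t)\sim\sigma_\kappa t^{d/(d+\gamma)}$ and $I(s(t))/s(t)\to\kappa$. Since $I$ is monotone, $I(s)/s\to\kappa$. The sufficient condition follows from \eqref{onejump}.
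\end{proof}

\subsection{Symmetric stable processes}

\begin{proof}[Proof of Theorem \ref{T3}] Since $\Pp_0(|Z_\ee|>r)\le Cr^{-\alpha}$, taking $U$ to be a ball gives $I(s)\ge\alpha s/d-C$.

Suppose that $\mu\ge\mu_0\ne0$, where $\mu_0(B(\sigma,r))\le Cr^{D-1}$ for all $\sigma$ and $r$. The measure $r^{-1-\alpha}dr\,\mu_0(d\sigma)$ gives mass $cb^{-\alpha}$ to the annulus $\{b<|y|\le2b\}$. For $b\ge1$, each unit cube carries at most $Cb^{-D-\alpha}$ of this mass. Taking $b=C'e^{s/D}$ with $C'$ large, we deduce from \eqref{onejump} that
\begin{equation}\label{frost}
I(s)\le\alpha s/D+C .
\end{equation}
This always applies with $D=1$. It applies with $D=d$ if $\mu$ has a non-zero absolutely continuous part, by truncating the density. In view of \eqref{scaled}, this proves the first assertion and (i).

(ii) Here \eqref{frost} holds with $\mu_0=\mu$. The support of $\mu$ is covered by $Cb^{D-1}$ balls of radius $1/b$. So at most $Cb^D$ unit cubes carry mass in the above annulus, each at most $Cb^{-D-\alpha}$. Summing over dyadic $b$ gives $q_c\le D/(D+\alpha)$. By Lemma \ref{LI}, $I(s)/s\to\alpha/D$.

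(iii) The admissible probability measures form an open subset of the compact metrizable space of symmetric probability measures on the sphere, and hence a Baire space. Suppose that $\mu_j\to\mu$ in this space. Then the exponents converge and are uniformly bounded below by $c|\xi|^\alpha$. By Fourier inversion and Scheff\'e's lemma, the laws of $Z_t$ converge in total variation for each $t>0$. So do the laws of $Z_\ee$. Thus $I$ depends continuously on $\mu$, locally uniformly in $s$.

For $D\in\{1,d\}$ and $n\ge1$, let $\mathcal O_{D,n}$ be the set of $\mu$ for which there is $s_n\ge n$ with
$$\sup_{s\in[s_n/n,\,ns_n]}|I(s)/s-\alpha/D|<1/n .$$
These sets are open. They are also dense, because $\mathcal O_{1,n}$ contains the finitely supported measures and $\mathcal O_{d,n}$ contains those with a non-zero absolutely continuous part. Let $\mu$ belong to all of them. Since $0\le I(s)\le\alpha s+C$, the near minimizers $\sigma$ in \eqref{scaled} stay in a compact subset of $(0,\infty)$. Hence \eqref{scaled} tends to $A(D)$ along $t=s_n^{(d+\gamma)/d}$. Both $A(d)$ and $A(1)$ are therefore limit points. Since $F_1$ is continuous, so is every value between them.
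\end{proof}

\subsection{Processes with lighter jump tails}

\begin{proof}[Proof of Proposition \ref{P4}] The second moment is finite, so $\psi=\psi^{(2)}+o(|\xi|^2)$, and $\psi^{(2)}$ is non-degenerate by \eqref{psi}. By Theorem \ref{T2}, it suffices to estimate $I$. Let $|B(0,r)|=e^s$, so that $I(s)\ge-\log\Pp_0(|Z_\ee|\ge r)$.

(i) Split $Z$ at $R=r^{1-\eps}$. By \eqref{doob},
$$\Pp_0(|Z_\ee|\ge r)\le\nu\{|z|>r^{1-\eps}\}+e^{-r^{\eps/2}}+2d\exp\big(Cr^{\eps/2}-r^\eps/\sqrt d\big).$$
Together with \eqref{onejump}, this gives $I(s)\sim c_0(s/d)^p$. Minimizing $c_0(s/d)^p+\chi ts^{-\gamma/d}$ yields the claim.

(ii) Let $0<p'<p$. The function $\exp(|z|^{p'})$ is submultiplicative and $\nu$-integrable at infinity. Hence $\Ee_0\exp(\sup_{t\le1}|Z_t|^{p'})<\infty$ by \cite[Theorems 25.3 and 25.18]{Sa}. For small $\delta>0$ we then have $\Ee_0\exp(\delta|Z_t|^{p'})\le2^{t+1}$ for all $t$, and so $\Ee_0\exp(\delta|Z_\ee|^{p'})<\infty$. Together with \eqref{onejump} and \eqref{Iup}, this gives $\log I(s)\sim ps/d$. Consequently, $s+I(s)$ is negligible in \eqref{main} at $s=(1-\eps)(d/p)\log t$, and exceeds $t$ for $s\ge(1+\eps)(d/p)\log t$. The claim follows.
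\end{proof}

\section{Appendix}

\subsection{A smoothing lemma}
Let $\|f\|=1$ and $H(m)\le2s$, and put
$$\Theta(b)=b^{-d}\iint_{|x-y|\le b}f(x)^2m(y)\,dx\,dy .$$
Given parameters $b\ge1$, $\kappa\in(0,1)$ and $M\ge2$, define
$$g=\big((f^2*k_b)^{1/2}-\kappa/\sqrt s\big)_+,\qquad O=\{g>0\}+B(0,Mb),\qquad m'=m\I_{O^c}.$$
Then $g$ has compact support and $\E(g)\le\E(f)$. In this appendix, $C_*$ may depend on $\kappa$ and $M$, while $C$ does not.

\begin{lemma}\label{Lsm} With this notation,
\begin{itemize}
\item[(i)] $f^2*k_{2Mb}\ge\kappa^2(2M)^{-d}/s$ on $O$. Moreover, $|O|\le C_*s$ and $\int_Om\le C_*s\,\Theta(2Mb)$.
\item[(ii)] $\|g\|\ge1-C\kappa-C_*\Theta(2Mb)^{1/2}$.
\item[(iii)] For every $\beta>0$,
$$\iint\frac{g(x)^2m'(y)}{|x-y|^{d+\beta}}\,dx\,dy\le\Big(1+\frac1M\Big)^{d+\beta}\iint_{|x-y|\ge b}\frac{f(x)^2m(y)}{|x-y|^{d+\beta}}\,dx\,dy .$$
\end{itemize}
\end{lemma}
\begin{proof} (i) If $y\in O$, then $B(y,2Mb)$ contains a ball $B(x,b)$ with $g(x)>0$. This gives the first claim. Integrating it over $O$ against $1$ and against $m$ gives the others.

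(ii) The function $f^2*k_b$ has integral $1$. By \eqref{vol}, the set $S=\{m*k_b<\rho/2\}$ has measure at most $Cs$. Hence
$$\|(f^2*k_b)^{1/2}-g\|^2\le\frac{\kappa^2|S|}s+\frac2\rho\int(f^2*k_b)(m*k_b)\le C\kappa^2+C_*\Theta(2Mb).$$

(iii) If $g(x)>0$, $y\notin O$ and $|x'-x|\le b$, then $b\le|x'-y|\le(1+1/M)|x-y|$. Now use $g^2\le f^2*k_b$.
\end{proof}

We also record that
\begin{equation}\label{ent}
H(m')-H(m)=\int_O(\rho-h(m)),\qquad0\le\rho-h(v)\le\min\{\rho,2\sqrt{\rho v}\}.
\end{equation}

\subsection{Proof of Proposition \ref{PL}(i)}
By hypothesis there is $\beta\in(0,2]$ such that $K=\lim|x|^{d+\beta}\varphi(x)$ exists and is finite, with $K>0$ unless $\beta=2$.

Suppose that \eqref{reg} fails. Then there are $s=s_n\to\infty$ and $\theta_n\downarrow1$ such that, with $\lambda=\Lambda(s)$, we have $\limsup_n\Lambda(\theta_ns)/\lambda<1$. Along a subsequence, $\Lambda(\theta s)/\lambda$ converges to a limit $\ell(\theta)$ for each rational $\theta>1$, and
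$$\ell:=\lim_{\theta\downarrow1}\ell(\theta)<1 .$$
A diagonal argument gives pairs $(f,m)=(f_n,m_n)$ with
$$\|f\|=1,\qquad H(m)\le(1+o(1))s,\qquad J(f,m)\le(\ell+o(1))\lambda .$$
By the definition of $\Lambda$, any pair $(\tilde f,\tilde m)$ satisfies
\begin{equation}\label{con}
J(\tilde f,\tilde m)<\lambda\|\tilde f\|^2\quad\Longrightarrow\quad H(\tilde m)>s .
\end{equation}
In particular, $H(m)>s$ for large $n$.

Write $H(m;W)=\int_Wh(m)$. To \emph{refill} $m$ on $W$ by a fraction $\iota\in(0,1)$ means to replace it by $m+\iota(\rho-m)\I_W$. By convexity, this lowers $H$ by at least $\iota H(m;W)$. It raises $J(f,m)$ by at most $\iota\rho\iint_{y\in W}f(x)^2\varphi(x-y)\,dx\,dy$.

\emph{Step 1.} For every fixed $v>0$,
\begin{equation}\label{hard}
H(m;\{m\ge v\})=o(s).
\end{equation}
Indeed, refilling on $\{m\ge v\}$ raises $J$ by at most $\iota\rho\lambda/v$. For a small fixed $\iota$, \eqref{con} gives $\iota H(m;\{m\ge v\})\le H(m)-s=o(s)$.

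\emph{Step 2.} Let $r=\lambda^{-1/\beta}$ and $\delta\in(0,1)$. Put $\vartheta=\delta^\beta$ if $K>0$, and $\vartheta=1$ if $K=0$. We write $o_*(1)$ for a quantity whose absolute value has $\lim_{\delta\to0}\limsup_{n\to\infty}$ equal to $0$. Constants below do not depend on $\delta$. For each $\delta$ and large $n$,
\begin{equation}\label{tail}
\int_{|x|\ge\delta r}\varphi\le C\lambda/\vartheta,
\end{equation}
and the left side is $o(\lambda)$ if $K=0$. We claim that, along a further subsequence,
\begin{equation}\label{Th}
\Theta(B\delta r)=o_*(1)\vartheta\qquad\text{for every fixed }B\ge1 .
\end{equation}
If $K=0$, Lemma \ref{Lnear} gives $\Theta(B\delta r)\le CB^2\delta^2$ for large $n$. If $K>0$, we apply that lemma with a fixed radius and use the lower bound on $\varphi$ beyond this radius. This gives $\iint f(x)^2m(y)(1+|x-y|)^{-d-\beta}dx\,dy\le C\lambda$, and hence
$$\sum_{j\ge0:\,2^j\le r}2^{j\beta}\Theta(2^{-j}r)\le C .$$
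Pass to a subsequence along which each term converges. The limits are summable in $j$, so they tend to $0$. Since $b^d\Theta(b)$ increases with $b$, \eqref{Th} follows.

Now apply Lemma \ref{Lsm} with $b=B\delta r$ and fixed $B,\kappa,M$. We obtain
\begin{equation}\label{new}
\begin{gathered}
s<H(m)\le H(m')\le(1+o_*(1)\vartheta)s,\qquad\|g\|\ge1-C\kappa-o_*(1),\\
J(g,m')\le(1+1/M)^{d+\beta}(\ell+o(1))\lambda .
\end{gathered}
\end{equation}
For the entropy bound, note that by \eqref{ent}, for every $v>0$,
$$H(m')-H(m)\le2\sqrt{\rho v}\,|O|+\rho\,|\{v\le m\le\rho/2\}|+2\int_Om .$$
The middle term is $o(s)$ by \eqref{hard}, and $v$ is arbitrary. So Lemma \ref{Lsm}(i) and \eqref{Th} give the bound. The bound on $J$ follows from Lemma \ref{Lsm}(iii) if $K>0$. If $K=0$, the potential term of $J(g,m')$ is at most $\rho\int_{|x|\ge\delta r}\varphi=o(\lambda)$.

\emph{Step 3.} Take $B=1$. Fix a small $\kappa_1$ and a large $M_1$ with $(1+1/M_1)^{d+\beta}\ell<(1-C\kappa_1)^2$, and call the resulting objects $g_1,O_1,m_1'$. Refill $m_1'$ on $O_1^c$ by the fraction $c_1\vartheta$. By \eqref{tail}, this raises $J(g_1,m_1')$ by at most $Cc_1\lambda$. If $c_1$ is a small constant, \eqref{con} applies for small $\delta$ and large $n$. It gives $c_1\vartheta H(m;O_1^c)\le H(m_1')-s$. By \eqref{new},
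\begin{equation}\label{conc}
H(m;O_1^c)=o_*(1)s .
\end{equation}

\emph{Step 4.} Put $\kappa_2=\frac12\kappa_1(2M_1)^{-d/2}$. Construct $g$ and $m'$ with $B=2M_1$, a small $\kappa\le\kappa_2$ and any $M\ge2$. By Lemma \ref{Lsm}(i) for $O_1$,
$$g\ge\kappa_2/\sqrt s\qquad\text{on }O_1 .$$
Since $h(m')\ge h(m)$, \eqref{new} and \eqref{conc} give $H(m';O_1^c)=o_*(1)s$.

The function $z\mapsto H(m'\vee m'_z)=\int h(m')\wedge h(m'_z)$ is continuous, exceeds $s$ at $0$, and tends to $0$ at infinity. Choose $z$ at which it equals $s$. Then
$$s\le\rho\,|O_1\cap(O_1+z)|+2H(m';O_1^c),\qquad H(m'\wedge m'_z)=2H(m')-s .$$
Fix a rational $\theta>1$. For small $\delta$ and large $n$ it follows that
$$\|g\wedge g_z\|^2\ge\kappa_2^2/(2\rho),\qquad H(m'\wedge m'_z)\le\theta s .$$
By the definition of $\Lambda$, \eqref{sub} and the rearrangement inequality for two pairs of numbers,
$$\lambda\|g\wedge g_z\|^2+\Lambda(\theta s)\|g\vee g_z\|^2\le J(g\wedge g_z,m'\vee m'_z)+J(g\vee g_z,m'\wedge m'_z)\le2J(g,m').$$
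We also have $\|g\wedge g_z\|^2+\|g\vee g_z\|^2=2\|g\|^2$. Divide by $\lambda$, and let $n\to\infty$ and then $\delta\to0$. By \eqref{new},
$$(1-\ell(\theta))\frac{\kappa_2^2}{2\rho}\le2(1+1/M)^{d+\beta}\ell-2(1-C\kappa)^2\ell(\theta).$$
Letting $\kappa\to0$, $M\to\infty$ and $\theta\downarrow1$ gives $\ell\ge1$, a contradiction. \qed

\subsection{Proof of Proposition \ref{PL}(ii)}
Put $r=s^{1/d}$.

\emph{Cases {\rm(L)} and {\rm(C)}.} Let $J_0(f,m)$ be the functional in \eqref{chi}. For a pair admissible there, $H(m(\cdot/r))\le s$, and dominated convergence gives
$$r^\alpha J\big(r^{-d/2}f(\cdot/r),m(\cdot/r)\big)\to J_0(f,m).$$
So $\limsup r^\alpha\Lambda(s)\le\chi<\infty$. The proof of Lemma \ref{Lrough}, with $\psi\ge c(|\xi|^\alpha\wedge1)$, gives $\Lambda(s)\ge cr^{-\alpha}$. Hence $\chi>0$.

For the lower bound, take $\|f\|=1$ and $H(m)\le s$ with $J(f,m)\le\Lambda(s)+o(r^{-\alpha})$. Apply Lemma \ref{Lsm} with $b=\delta r$. By Lemma \ref{Lnear}, $\Theta(2Mb)\le C_*\delta^\alpha$ for large $s$. By \eqref{ent} and the Cauchy--Schwarz inequality,
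$$H(m')\le s':=(1+C_*\delta^{\alpha/2})s .$$
Let $\tilde g=g*k$, where $k$ is a fixed smooth probability density supported in $B(0,1)$, dilated by the factor $\sqrt r$. Then $\tilde g\in C_c^\infty$, $m'$ vanishes near its support, and $\|\tilde g-g\|^2\le Cr^{\alpha/2}\E(g)=o(1)$.

The characteristic function $\tilde k$ of $k$ satisfies $\psi^{(\alpha)}|\tilde k|^2\le(1+o(1))\psi$ uniformly. Indeed, $\psi^{(\alpha)}/\psi\to1$ at $0$. Outside any fixed neighborhood of $0$, $\psi$ is bounded below and $\psi^{(\alpha)}|\tilde k|^2\to0$ uniformly. Thus the first term of $J_0(\tilde g,m')$ is at most $(1+o(1))\E(f)$. The second term is controlled by Lemma \ref{Lsm}(iii), since $\tilde g^2\le g^2*k$ and $\sqrt r=o(b)$. Using the scaling of $J_0$, we obtain
$$\chi\,(s')^{-\alpha/d}\|\tilde g\|^2\le J_0(\tilde g,m')\le(1+o(1))(1+1/M)^{d+\alpha}J(f,m).$$
Let $s\to\infty$, then $\delta\to0$, and finally $\kappa\to0$ and $M\to\infty$. By Lemma \ref{Lsm}(ii), this gives $\liminf r^\alpha\Lambda(s)\ge\chi$.

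\emph{Case {\rm(H)}.} For $w\ge0$ we have $h(v)+wv\ge\rho(1-e^{-w})$, with equality at $v=\rho e^{-w}$. Also
$$\rho\int\big(1-e^{-\tau K|y|^{-d-\beta}}\big)\,dy=a_1\tau^{d/(d+\beta)}.$$
Choose $\tau$ with $a_1\tau^{d/(d+\beta)}=(d+\beta)/\beta$, so that $\chi=d/(\beta\tau)$. If $H(m)\le s$, then for every $x$,
$$s+\tau r^{d+\beta}(\varphi*m)(x)\ge\rho\int\big(1-e^{-\tau r^{d+\beta}\varphi}\big)=\Big(\frac{d+\beta}\beta+o(1)\Big)s .$$
Hence $\liminf r^\beta\Lambda(s)\ge\chi$.

For the upper bound let $m_0(y)=\rho\exp(-\tau K|y|^{-d-\beta})$. Differentiating the integral identity above in $\tau$ gives $K\int m_0(y)|y|^{-d-\beta}dy=\chi$, and then $H(m_0)=1$. Take a normalized $f\in C_c^\infty(B(0,\delta^2))$ and the profile $m_0\I_{\{|y|>\delta\}}$, and rescale both by $r$ as before. The energy of the rescaled $f$ is $o(r^{-\beta})$. Therefore
$$\limsup_{s\to\infty}r^\beta\Lambda\big((1+\rho w_d\delta^d)s\big)\le(1-\delta)^{-d-\beta}\chi .$$
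Letting $\delta\to0$ completes the proof. \qed

\begin{thebibliography}{99}
\bibitem{CW} Z.-H. Chen and J. Wang, Quenched asymptotics for symmetric L\'evy processes interacting with Poissonian fields, \emph{Probab. Math. Statist.} \textbf{42} (2022), 319--356.
\bibitem{DV} M. D. Donsker and S. R. S. Varadhan, Asymptotics for the Wiener sausage, \emph{Comm. Pure Appl. Math.} \textbf{28} (1975), 525--565.
\bibitem{F1} R. Fukushima, From the Lifshitz tail to the quenched survival asymptotics in the trapping problem, \emph{Electron. Commun. Probab.} \textbf{14} (2009), 435--446.
\bibitem{F2} R. Fukushima, Second order asymptotics for Brownian motion in a heavy tailed Poissonian potential, \emph{Markov Process. Related Fields} \textbf{17} (2011), 447--482.
\bibitem{GK} J. G\"artner and W. K\"onig, Moment asymptotics for the continuous parabolic Anderson model, \emph{Ann. Appl. Probab.} \textbf{10} (2000), 192--217.
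\bibitem{KP} K. Kaleta and K. Pietruska-Pa{\l}uba, The quenched asymptotics for nonlocal Schr\"odinger operators with Poissonian potentials, \emph{Potential Anal.} \textbf{52} (2020), 161--202.
\bibitem{LP} G. Last and M. Penrose, \emph{Lectures on the Poisson Process}, Cambridge University Press, 2018.
\bibitem{O1} H. \^Okura, On the spectral distributions of certain integro-differential operators with random potential, \emph{Osaka J. Math.} \textbf{16} (1979), 633--666.
\bibitem{O2} H. \^Okura, Some limit theorems of Donsker--Varadhan type for Markov processes expectations, \emph{Z. Wahrsch. Verw. Gebiete} \textbf{57} (1981), 419--440.
\bibitem{O3} H. \^Okura, An asymptotic property of a certain Brownian motion expectation for large time, \emph{Proc. Japan Acad. Ser. A} \textbf{57} (1981), 155--159.
\bibitem{P} L. A. Pastur, Behavior of some Wiener integrals as $t\to\infty$ and the density of states of Schr\"odinger equations with random potential, \emph{Theoret. and Math. Phys.} \textbf{32} (1977), 615--620.
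\bibitem{Sa} K. Sato, \emph{L\'evy Processes and Infinitely Divisible Distributions}, Cambridge University Press, 1999.
\bibitem{Sz} A.-S. Sznitman, Brownian asymptotics in a Poissonian environment, \emph{Probab. Theory Related Fields} \textbf{95} (1993), 155--174.
\bibitem{W} J. Wang, Quenched asymptotics for symmetric L\'evy processes interacting with Poissonian fields, arXiv:2008.05733 (2020).
\end{thebibliography}
\end{document}
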